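\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\ep{\varepsilon}
\newcommand\cE{\mathcal E}
\newcommand\cD{\mathcal D}
\newcommand\sA{\mathsf A}
\newcommand\sB{\mathsf B}
\newcommand\sC{\mathsf C}
\newcommand\sD{\mathsf D}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Dissipative Boussinesq systems with large mass]{Long-Time Asymptotic Behavior of Dissipative Boussinesq Systems with Large Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Goubet proved that solutions of some damped Boussinesq systems decay like $t^{-1/4}$ if the data are small both in $L^1$ and in a Sobolev space. We remove the smallness in $L^1$ for all the systems with complete dissipation, and for all those with partial dissipation and $a,c\le0$. We show that the solution splits into two Burgers waves, so that the rate is exact. The remaining smallness cannot be dropped in general, since some of the systems have stationary solitary waves. For the classical Boussinesq system with complete dissipation, nonnegative depth is enough and no smallness is needed.
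\end{abstract}

\maketitle

\section{Introduction}

Long waves of small amplitude that travel in both directions along a flat channel are described by the Boussinesq systems of Bona, Chen and Saut \cite{BCS02,BCS04}. With viscous terms added, these systems read
\begin{equation}\label{abcd}
\begin{split}
&\eta_t+u_x+(\eta u)_x+au_{xxx}-b\eta_{xxt}=\nu\eta_{xx},\\
&u_t+\eta_x+uu_x+c\eta_{xxx}-du_{xxt}=u_{xx},
\end{split}
\end{equation}
where $x\in\R$, $1+\eta$ is the depth and $u$ is a horizontal velocity. The dissipation is called \emph{complete} if $\nu=1$ and \emph{partial} if $\nu=0$. The constants satisfy
$$(C0)\qquad a+b+c+d=\tfrac13,\qquad 0\le c+d\le\tfrac12,$$
and one of the conditions
$$(C1)\quad b,d\ge0,\ \ a,c\le0,\qquad\qquad (C2)\quad b,d\ge0,\ \ a=c>0.$$
The family contains the classical Boussinesq system ($a=b=c=0$), the BBM--BBM system ($a=c=0$, $b=d$), the Bona--Smith system ($a=0$, $b=d$, $c<0$) and the KdV--KdV system ($b=d=0$).

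For the one-way KdV--Burgers and BBM--Burgers equations, Amick, Bona and Schonbek \cite{ABS} used a Cole--Hopf transformation to prove that the $L^2$ norm decays like $t^{-1/4}$ for integrable data of any size; see \cite{Karch} for the self-similar profile. For the systems, we recall Theorems 4.2 and 4.4 of Chen and Goubet \cite{CG}. The space $X$ is one of $L^2\times L^2$, $L^2\times H^1$, $H^1\times L^2$, and is specified in Section \ref{sec2}.

\begin{thm}[\cite{CG}]\label{old}
Assume either that $b,d>0$ and one of $\nu=1$, $a<0$, $c<0$ holds, or that $\nu=1$, $ac\ne0$ and $bd=0$. If the initial data are small in $X$ and (after a symmetrizing change of unknown) small in $L^1$, then $\|(\eta,u)(t)\|_X=O(t^{-1/4})$.
\end{thm}

Chen and Goubet left open whether smallness can be removed as in \cite{ABS}, and how to treat the other systems. To our knowledge, Theorem \ref{old} has remained the best decay result for \eqref{abcd} on the line. The $L^1$ norm is the delicate one: it is invariant under the scaling $v_0\mapsto\lambda^{-1}v_0(\cdot/\lambda)$ of the Burgers equation, and when it is large the nonlinearity never becomes a perturbation.

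In this article we consider
\begin{equation}\label{range}
\nu=1\text{ with (C1) or (C2)},\qquad\text{and}\qquad \nu=0\text{ with (C1)},
\end{equation}
always under (C0). The main result, Theorem \ref{main} in Section \ref{sec4}, states that for every such system, data $v_0=(\eta_0,u_0)$ that are small in a Sobolev space $X$ and of \emph{arbitrary size} in $L^1$ give a global solution with
$$\|v(t)\|_{L^2}\le C\big(\|v_0\|_{L^1}+\|v_0\|_X\big)(1+t)^{-1/4},$$
where $C$ depends only on the coefficients. For the systems of Theorem \ref{old}, the space $X$ is unchanged and the decay holds in $X$. The necessary energy estimates are derived in Section \ref{sec3}. In Section \ref{sec5}, the solution is shown to be the sum of two counter-propagating Burgers waves up to $o(t^{-1/4})$.

Section \ref{sec6} deals with data that are also large in $X$. For the classical Boussinesq system with complete dissipation, the decay and the profile hold for all data with $1+\eta_0\ge0$. On the other hand, we construct nonzero stationary solutions for systems covered by Theorem \ref{old}. That theorem is therefore false without a smallness assumption. The cases that remain open are listed in Section \ref{other}.

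Several other works are related. The decomposition into Burgers waves is classical for viscous conservation laws with data small in $L^1$ \cite{CL,Kaw}. General dissipative systems are studied in \cite{KNS}, and large perturbations of contact waves for the compressible Navier--Stokes equations in \cite{LL}. For damped Boussinesq systems, see \cite{CG2} for small data in two dimensions and \cite{AAG} for the periodic classical system.

Our substitute for the Cole--Hopf argument of \cite{ABS} is an inequality of Nash type \cite{Nash} which holds uniformly along the flow (Proposition \ref{nash}). Its proof combines three known devices: the effective velocity of \cite{BD}, a quadratic normal form in the spirit of \cite{Sha}, and testing against an adjoint drift--diffusion equation, as in \cite{Evans}. The cross terms in Section \ref{sec3} are of the kind introduced by Kawashima (see \cite{Kaw}), and the rescaling in Section \ref{sec5} follows the method of \cite{EZ}.

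We end with notation. The norms of $L^2(\R)$ and $L^r(\R)$ are written $\|\cdot\|$ and $\|\cdot\|_r$, the inner product is $\la\cdot,\cdot\ra$, and $f^{(j)}=\partial_x^jf$. We write $f\lesssim g$ for $f\le Cg$, and $f\simeq g$ if also $g\lesssim f$. Unless stated otherwise, $C$ and $\beta$ are positive constants that depend only on the coefficients.

\section{Notations and Preparations}\label{sec2}

\subsection{Some notations}
Set $\sA=1+a\partial_x^2$, $\sB=1-b\partial_x^2$, $\sC=1+c\partial_x^2$, $\sD=1-d\partial_x^2$, and use the same letters for the symbols. Then \eqref{abcd} is
\begin{equation}\label{sys}
\sB\eta_t+(\sA u+\eta u)_x=\nu\eta_{xx},\qquad \sD u_t+(\sC\eta+\tfrac12u^2)_x=u_{xx}.
\end{equation}
As in \cite{CG}, let $\{r\}=1$ if $r\neq0$ and $\{0\}=0$. For $m\in\mathbb Z$ put
$$X_m=H^{m+\{b\}+\{c\}}\times H^{m+\{a\}+\{d\}}.$$

\begin{defi}
A system in the range \eqref{range} is of \emph{type I} if $\nu=1$, or if $b>0$ and $(a,c)\ne(0,0)$. We then set
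$$k=-\min(\{b\}+\{c\},\{a\}+\{d\}),\qquad X=X_k.$$
The other systems (those with $\nu=0$, and $b=0$ or $a=c=0$) are of \emph{type II}. We then set $k=3$ and $X=X_4$.
\end{defi}

The data will lie in $X$ and decay will be measured in $X_k\subset L^2$. All the systems of Theorem \ref{old} are of type I. Type II contains the classical and BBM--BBM systems with partial dissipation.

Fix an even $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-1,1]$. Let $\bar v$ be the function with Fourier transform $\chi\hat v$, and put
$$v^\sharp=v-\bar v,\qquad \delta^2=\|\bar v_x\|^2+\|v^\sharp\|^2\simeq\|v_x\|_{H^{-1}}^2.$$
A function is \emph{band-limited} if its spectrum lies in a compact set depending only on $\chi$. On such functions a smooth Fourier multiplier acts as convolution with a Schwartz function, and $\|f^{(j)}\|_r\lesssim\|f\|_s$ for $s\le r$. We use these facts, and $\|f\|_\infty^2\le\|f\|\|f_x\|$, without comment.

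\subsection{The low frequency system}
Let $v\in C([0,T);L^2)$ solve \eqref{sys} in the sense of distributions, and set
$$\mu=\frac{1+\nu}2,\qquad W=(W_1,W_2)=\big(\bar\eta,\ \bar u+(1-\mu)\bar\eta_x\big).$$
Then $\|W\|_r\simeq\|\bar v\|_r$ and $\|W_x\|\simeq\|\bar v_x\|$.

\begin{lem}\label{red}
There are band-limited $G$ and $R$ such that
\begin{equation}\label{W}
W_t+\partial_x\begin{pmatrix}W_2+W_1W_2\\ W_1+\frac12W_2^2\end{pmatrix}=\mu W_{xx}+G_{xx}+R_x,
\end{equation}
\begin{equation}\label{GR}
\|G\|\lesssim\delta,\qquad\|G_x\|\lesssim\|\bar v_{xx}\|,\qquad\|R\|_{4/3}\lesssim(\|W\|_4+\delta)\delta.
\end{equation}
\end{lem}

\begin{proof}
Call \emph{negligible} any term $G_{xx}+R_x$, where $G$ is a smooth multiplier applied to $\bar v_x$, and $R$ is band-limited and obeys \eqref{GR}. This class is stable under smooth multipliers. It contains $R_x$ whenever $R$ is a product of a component of $\bar v$ or $\bar v_x$ with one of $\bar v_x$.

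Apply $\chi/\sB$ to the first equation of \eqref{sys}. The symbols $\sA/\sB-1$ and $1/\sB-1$ are divisible by $\xi^2$, so the dispersive terms are negligible. Moreover
$$\bar\eta\bar u-\frac\chi\sB(\eta u)=\Big(1-\frac\chi\sB\Big)(\bar\eta\bar u)-\frac\chi\sB\big(\bar\eta u^\sharp+\eta^\sharp\bar u+\eta^\sharp u^\sharp\big).$$
The first term is a smooth multiplier applied to $(\bar\eta\bar u)_x$, because $1-\chi/\sB$ vanishes at $0$. By the H\"older and Young inequalities, both terms obey the bound on $R$. The second equation is treated in the same way. Thus, up to negligible terms,
$$\bar\eta_t+(\bar u+\bar\eta\bar u)_x=\nu\bar\eta_{xx},\qquad\bar u_t+(\bar\eta+\tfrac12\bar u^2)_x=\bar u_{xx}.$$
Substituting $\bar u=W_2-(1-\mu)\bar\eta_x$ in the first equation gives the viscosity $\nu+1-\mu=\mu$. Adding $(1-\mu)\partial_x$ of the first equation to the second turns $\bar u_{xx}$ into $\mu\bar u_{xx}$. All other new terms, and $\mu(\bar u-W_2)_{xx}$, are negligible.
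\end{proof}

Put $p=\frac12(W_1+W_2)$, $q=\frac12(W_1-W_2)$ and $Q(p,q)=\frac34p^2-\frac12pq-\frac14q^2$. With $G^\pm=\frac12(G_1\pm G_2)$ and $R^\pm=\frac12(R_1\pm R_2)$, system \eqref{W} becomes
\begin{equation}\label{pq}
\begin{split}
p_t+p_x+Q(p,q)_x&=\mu p_{xx}+G^+_{xx}+R^+_x,\\
q_t-q_x-Q(q,p)_x&=\mu q_{xx}+G^-_{xx}+R^-_x.
\end{split}
\end{equation}
The reflection $x\mapsto-x$ exchanges the roles of $p$ and $q$. Multiplying the second equation by $2q$ gives
\begin{equation}\label{q2}
(q^2)_t-(q^2)_x=\mu(q^2)_{xx}+2(qG^-_x)_x+H,
\end{equation}
where $H=2q\,(Q(q,p)+R^-)_x-2\mu q_x^2-2q_xG_x^-$. By \eqref{GR},
\begin{equation}\label{H}
\|H\|_1\lesssim\|W\|_4^2\,\delta+(1+\|v\|)\delta^2.
\end{equation}

\section{Energy estimates}\label{sec3}

No $L^1$ information is used in this section. Let $\cE_0=\int(\frac12|W|^2-\frac16W_1^3)\,dx$.

\begin{pro}\label{energy}
There is $\ep_0>0$ such that every $v_0$ with $\|v_0\|_X\le\ep_0$ generates a unique global solution $v\in C(\R_+;X_k)$ with $\sup_t\|v\|_X\lesssim\|v_0\|_X$. There are a constant $N$ and functions of time $\cE_1\simeq\|v_x\|^2_{X_{k-1}}$ and $\cD\ge\delta^2$ such that $\cE=\cE_0+N\cE_1$ is continuous, $\cE\simeq\|v\|_{X_k}^2$, and
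\begin{gather}
\cE(t)+\beta\int_s^t\cD\le\cE(s)\qquad(0\le s\le t),\label{EI}\\
\|v^\sharp\|_{X_k}^6\lesssim\|v_0\|_X^4\,\cD,\qquad\int_0^\infty\cE_1\,dt<\infty.\label{extra}
\end{gather}
\end{pro}

Uniqueness is meant in the classes given in Sections \ref{s32} and \ref{s33}.

\subsection{Low frequency analysis}
With $S=G_x+R$, equation \eqref{W} gives
$$\cE_0'+\mu\|W_x\|^2=\frac13\int W_1^3W_{2,x}+\int W_1W_{1,x}(\mu W_{1,x}+S_1)-\la S,W_x\ra,$$
because the two terms $\frac12\int W_1^2W_{2,x}$ cancel. Since $\|W\|_6^3\lesssim\|W\|^2\|W_x\|$ and $\|R\|\lesssim\|v\|\delta$, we get for $\|v\|\le1$
\begin{equation}\label{low}
\cE_0'+\tfrac\mu2\|W_x\|^2\lesssim\|\bar v_{xx}\|^2+\|v\|\delta^2.
\end{equation}
Below we construct $\cE_1$ and $\cD_1$ such that, with $\cD=\cD_1+\delta^2$ and for small $\|v\|_{X_k}$,
\begin{equation}\label{high}
\cE_1'+\beta\cD_1\lesssim\|v\|_{X_k}\cD,\qquad\|v_{xx}\|_{H^{-2}}^2\lesssim\cD_1.
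\end{equation}
Fix $N$ large and add $N$ times \eqref{high} to \eqref{low}. As $\delta^2\lesssim\|W_x\|^2+\cD_1$, this gives $\cE'+\beta\cD\le0$ as long as $\|v\|_{X_k}$ is small. A continuity argument then yields \eqref{EI} and the uniform bound. It remains to prove local existence, \eqref{high} and \eqref{extra}.

\subsection{Systems of type I}\label{s32}
Replace $(\eta u,\frac12u^2)$ in \eqref{sys} by a given pair $f=(f_1,f_2)$. Let $\tilde\sA=1+|a|\xi^2$ and $\tilde\sC=1+|c|\xi^2$, so that $\sA\tilde\sC=\sC\tilde\sA$ under both (C1) and (C2). For small $\ep>0$ put
$$e=\sB\tilde\sC|\hat\eta|^2+\tilde\sA\sD|\hat u|^2+\ep(1-\nu)\operatorname{Re}\big(\sD\hat u\,\overline{i\xi\hat\eta}\big).$$
We claim that $e\simeq\sB\tilde\sC|\hat\eta|^2+\tilde\sA\sD|\hat u|^2$ and
\begin{equation}\label{fourier}
e_t+\beta\xi^2\big(\tilde\sC|\hat\eta|^2+\tilde\sA|\hat u|^2\big)\lesssim\tilde\sC|\hat f_1|^2+\tilde\sA|\hat f_2|^2.
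\end{equation}
For $\nu=1$ this is immediate, since the skew terms cancel. For $\nu=0$ we have $\tilde\sA=\sA$, $\tilde\sC=\sC$, $\sD\lesssim\sB$ and $\xi^2\lesssim\sA\sC$. This gives the equivalence, and
\begin{align*}
\partial_t\operatorname{Re}\big(\sD\hat u\,\overline{i\xi\hat\eta}\big)+\xi^2\sC|\hat\eta|^2
&\lesssim\xi^2\sA|\hat u|^2+|\xi|^3|\hat u||\hat\eta|+\xi^2|\hat f_2||\hat\eta|+\xi^2|\hat f_1||\hat u|.
\end{align*}
Young's inequality and $\xi^2\lesssim\sA\sC$ now give \eqref{fourier}.

Write $X=H^{s_1}\times H^{s_2}$, so that $\min(s_1,s_2)=0$, and set
$$Y=H^{s_1+1-\{b\}}\times H^{s_2+1-\{d\}},\qquad Z=H^{s_1-\{b\}}\times H^{s_2-\{d\}}.$$
By (C0), $\{c\}\le\{a\}+\{d\}$. Hence $s_1\le1$, and $s_1=0$ if $b=0$. Likewise $s_2=0$ if $d=0$. Let $F(v,v')=\frac12(\eta u'+\eta'u,\ uu')$ and $[v]=\|v\|_X^{1/2}\|v\|_Y^{1/2}$. Then
\begin{equation}\label{bil}
\|F(v,v')\|_Z\lesssim[v]\,\|v'\|_X+\|v\|_X[v'].
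\end{equation}
Indeed, if $b>0$, the first component is covered by $L^2\cdot L^2\subset H^{-1}$ or $H^1\cdot L^2\subset L^2$. If $b=0$, use $\|\eta u'\|\le\|\eta\|_\infty\|u'\|$. The second component is covered by $H^{s_2}\cdot H^{s_2}\subset H^{s_2-1}$ if $d>0$, and by $\|uu'\|\le\|u\|_\infty\|u'\|$ if $d=0$.

Let $\mathcal X_T=C([0,T];X)\cap L^2(0,T;Y)$ with $T\le1$. Integrating \eqref{fourier} against $(1+\xi^2)^k$ gives $\|v\|_{\mathcal X_T}\lesssim\|v_0\|_X+\|f\|_{L^2(0,T;Z)}$. By \eqref{bil}, $\|F(v,v')\|_{L^2(0,T;Z)}\lesssim T^{1/4}\|v\|_{\mathcal X_T}\|v'\|_{\mathcal X_T}$. So every $v_0\in X$, small or not, has a unique solution in $\mathcal X_T$, with $T$ depending only on $\|v_0\|_X$.

Now let $\omega=\xi^2(1+\xi^2)^{k-1}$ and
$$\cE_1=\int\omega e\,d\xi,\qquad\cD_1=\int\omega\xi^2\big(\tilde\sC|\hat\eta|^2+\tilde\sA|\hat u|^2\big)d\xi.$$
Then $\|v^\sharp\|_X^2\lesssim\|v^\sharp\|_Y^2\lesssim\cD_1$ and $\cE_1\lesssim\cD$, which gives \eqref{extra}. Write $f=F(\bar v,\bar v)+F(v^\sharp,v+\bar v)$. By \eqref{fourier} and \eqref{bil},
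$$\cE_1'+\beta\cD_1\lesssim\|\partial_xF(\bar v,\bar v)\|^2+\|F(v^\sharp,v+\bar v)\|_Z^2\lesssim\|v\|_X^2\big(\|\bar v_x\|^2+\|v^\sharp\|_Y^2\big).$$
This proves \eqref{high}.

\subsection{Systems of type II}\label{s33}
Here $\nu=0$ and $a,c\le0$. Note that $d>0$ if $b=0$, and that $b=0$ if $c<0$. We prove \eqref{high} with $k$ replaced by $m\in\{3,4\}$, first for $H^\infty$ solutions. Let $n=m-1$ if $a=b=c=0$, and $n=m$ otherwise. Put
\begin{gather*}
E_j=\tfrac12\la\sB\sC\eta^{(j)},\eta^{(j)}\ra+\tfrac12\la\sA\sD u^{(j)},u^{(j)}\ra,\qquad I_j=\la\sD u^{(j)},\eta^{(j+1)}\ra,\\
\cD_1=\sum_{j=2}^{m+1}\|\sA^{1/2}u^{(j)}\|^2+\sum_{j=2}^{n}\|\sC^{1/2}\eta^{(j)}\|^2.
\end{gather*}
Thus $\cD$ controls the derivatives of $u$ of orders $1$ to $m+1+\{a\}$, and those of $\eta$ of orders $1$ to $n+\{c\}$. Call a term \emph{harmless} if it is $O(\|v\|_{X_m}\cD)$. We use the standard Moser inequalities, for $j\ge1$:
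\begin{gather*}
\|(fg)^{(j)}\|\lesssim\|f\|_\infty\|g^{(j)}\|+\|g\|_\infty\|f^{(j)}\|,\\
\|(fg)^{(j+1)}-fg^{(j+1)}-gf^{(j+1)}\|\lesssim\|f_x\|_\infty\|g^{(j)}\|+\|g_x\|_\infty\|f^{(j)}\|.
\end{gather*}

For $1\le j\le m$,
$$E_j'+\|\sA^{1/2}u^{(j+1)}\|^2=-T_j-|c|T_{j+1}-U_j-|a|U_{j+1},$$
where, after an integration by parts,
\begin{align*}
T_j&=\la(\eta u)^{(j+1)},\eta^{(j)}\ra=\int\eta u^{(j+1)}\eta^{(j)}+O(\|v_x\|_\infty\|v^{(j)}\|^2),\\
U_j&=\tfrac12\la(u^2)^{(j+1)},u^{(j)}\ra=O(\|u_x\|_\infty\|u^{(j)}\|^2).
\end{align*}
All these terms are harmless, except when $j=m$ and $a=b=0$. In that case we modify $E_m$, using
\begin{equation}\label{ut}
d\,u_t^{(m+1)}=\sC\eta^{(m)}-u^{(m+1)}+\tfrac12(u^2)^{(m)}+u_t^{(m-1)}.
\end{equation}
Here $u_t^{(m-1)}=-\sD^{-1}(\sC\eta+\frac12u^2-u_x)^{(m)}$ is $O(\cD^{1/2})$ in $L^2$. Also $\|\eta_t\|_\infty\lesssim\|v\|_{X_3}$.

\begin{itemize}
\item \emph{If $a=b=0$ and $c<0$}, the only bad term is $-|c|\int\eta u^{(m+2)}\eta^{(m+1)}$. Add $J=\frac d2\int\eta(u^{(m+1)})^2$ to $E_m$. By \eqref{ut}, $J'$ equals $c\int\eta u^{(m+1)}\eta^{(m+2)}$ up to harmless terms. One integration by parts shows that this cancels the bad term, again up to a harmless one.

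\item \emph{If $a=b=c=0$}, let $h=1+\eta$ and replace $E_m$ by
$$\frac12\int\Big(h^{-2m-1}(\eta^{(m)})^2+d\,h^{-2m}(u^{(m+1)})^2+(u^{(m)})^2\Big).$$
We have $h_t+uh_x=-hu_x$ and
$$\eta_t^{(m)}+u\eta^{(m+1)}+(m+1)u_x\eta^{(m)}+hu^{(m+1)}=-r,$$
where $r=\sum_{i=1}^{m-1}\binom{m+1}i\eta^{(i)}u^{(m+1-i)}$ satisfies $\|r\|\lesssim\cD$. With the exponent $-2m-1$, the terms in $u_x(\eta^{(m)})^2$ cancel. By \eqref{ut}, so do the terms $h^{-2m}\eta^{(m)}u^{(m+1)}$. What remains is
\begin{align*}
E_m'+\int h^{-2m}(u^{(m+1)})^2&=\int u^{(m+1)}\Big((h^{-2m}-1)u_t^{(m-1)}+\tfrac12h^{-2m}(u^2)^{(m)}\Big)\\
&\quad-\int h^{-2m-1}\Big(md\,\eta_t(u^{(m+1)})^2+r\eta^{(m)}\Big),
\end{align*}
and the right-hand side is harmless.
\end{itemize}

Next, for $1\le j\le n-1$,
\begin{align*}
I_j'+\|\sC^{1/2}\eta^{(j+1)}\|^2&=\la u^{(j+2)},\eta^{(j+1)}\ra+\la\sB^{-1}\sD u^{(j+1)},\sA u^{(j+1)}\ra\\
&\quad-\tfrac12\la(u^2)^{(j+1)},\eta^{(j+1)}\ra+\la\sB^{-1}\sD u^{(j+1)},(\eta u)^{(j+1)}\ra.
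\end{align*}
The first two terms are at most $\frac12\|\eta^{(j+1)}\|^2+C\|\sA^{1/2}u^{(j+1)}\|_{H^1}^2$, and the third is harmless. The fourth is harmless if $a<0$, if $j\le m-2$, or if $b>0$ (then $\sB^{-1}\sD$ is bounded). In the remaining case, $c<0$ and $j=m-1$. It is then $O(\|u^{(m)}\|_{H^1}\|(\eta u)^{(m)}\|_{H^1})$, which is harmless too. Therefore
$$\cE_1=\sum_{j=1}^mE_j+\ep\sum_{j=1}^{n-1}I_j\simeq\|v_x\|_{X_{m-1}}^2$$
satisfies \eqref{high} for small $\ep$.

Solutions are constructed by the usual truncation of the nonlinear terms to $|\xi|\le\Lambda$. Take $\sum_{j=0}^mE_j$ without the weights, adding $J$ if $a=b=0$ and $c<0$. The identities for $E_j'$ and $J'$ survive the truncation, and the explicit integrals in $T_j$ and $T_{j+1}$ are absorbed by the viscous terms or cancelled by $J'$. So for every $m\ge3$ the derivative of this functional is at most $C_m\|v\|_{X_m}^2$, uniformly in $\Lambda$, while $\|v\|_{X_3}$ is small. The same computation gives a Gronwall estimate in $X_1$ for the difference of two solutions bounded in $X_4$, one of which is small. This proves uniqueness in $L^\infty_{\rm loc}(\R_+;X_4)$, and shows that $H^\infty$ solutions persist while they are small in $X_3$.

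By \eqref{EI} for $m=4$, small $H^\infty$ data thus give global solutions with $\|v\|_{X_4}\lesssim\|v_0\|_{X_4}$. General data are approximated by such data. The solutions converge in $C([0,T];X_3)$ by interpolation, and \eqref{EI} for $m=3$ passes to the limit by Fatou's lemma.

Finally, $\|v_x\|^2_{X_{m-2}}\lesssim\cD$ at level $m$. For $m=4$ this gives the second part of \eqref{extra}. For $m=3$, together with $\|v^\sharp\|_{X_3}^2\lesssim\|v^\sharp\|_{X_2}\|v^\sharp\|_{X_4}$, it gives the first part. The proof of Proposition \ref{energy} is complete.\qed

\section{Nonlinear Theory}\label{sec4}

\subsection{A general result}
Dispersion destroys the $L^1$ contraction property of the Burgers equation. We use instead the weaker norm, of type $L^1+\dot H^{-1}$,
$$\|f\|_*=\sup\big\{|\la f,\phi\ra|:\ \phi\in H^\infty,\ \|\phi\|_\infty+\|\phi_x\|\le1\big\}\le\|f\|_1.$$
It is still strong enough for Nash's inequality.

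\begin{lem}\label{interp}
If $f\in L^2$ is band-limited, then
$$\|f\|^3\lesssim\|f\|_*^2\|f_x\|,\qquad\|f\|_4^2\lesssim\|f\|_*\|f_x\|.$$
\end{lem}

\begin{proof}
Taking $\phi$ proportional to $f$ and using $\|f_x\|\lesssim\|f\|$,
$$\|f\|^2\le\|f\|_*(\|f\|_\infty+\|f_x\|)\lesssim\|f\|_*\|f\|^{1/2}\|f_x\|^{1/2}.$$
The second inequality follows from the first and $\|f\|_4^2\le\|f\|^{3/2}\|f_x\|^{1/2}$.
\end{proof}

\begin{lem}\label{dual}
Let $z,w-1\in C^1([0,T];H^\infty)$ satisfy
$$z_t+(wz)_x=\mu z_{xx}+F_0+\partial_xF_1+\partial_x^2F_2,\qquad\int_0^T\|w_x\|^2dt\le K^2.$$
Then, with norms over $\R\times(0,T)$ and $C_K$ depending only on $K$ and $\mu$,
$$\|z(T)\|_*\le C_K\big(\|z(0)\|_*+\|F_0\|_{L^1}+\|F_1\|_{L^{4/3}}+\|F_2\|_{L^2}\big).$$
\end{lem}

\begin{proof}
Solve $\phi_t+w\phi_x+\mu\phi_{xx}=0$ backward from $\phi(T)\in H^\infty$, where $\|\phi(T)\|_\infty+\|\phi_x(T)\|\le1$. The maximum principle gives $|\phi|\le1$. From $\int\phi_x^4=-3\int\phi\phi_x^2\phi_{xx}$ we get $\|\phi_x\|_4^2\le3\|\phi_{xx}\|$. Hence
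$$\frac12\frac d{dt}\|\phi_x\|^2=\mu\|\phi_{xx}\|^2-\frac12\int w_x\phi_x^2\ge\frac\mu2\|\phi_{xx}\|^2-\frac9{8\mu}\|w_x\|^2.$$
It follows that
$$\|\phi_x(0)\|^2+\mu\int_0^T\|\phi_{xx}\|^2dt\le1+\frac{9K^2}{4\mu},$$
and so $\phi_x$ is also bounded in $L^4(\R\times(0,T))$. Now apply H\"older's inequality to
$$\la z(T),\phi(T)\ra=\la z(0),\phi(0)\ra+\iint(F_0\phi-F_1\phi_x+F_2\phi_{xx}).\qedhere$$
\end{proof}

The next statement is the key step. It requires no smallness.

\begin{pro}\label{nash}
Let $v\in C([0,T);L^2)$, $T\le\infty$, solve \eqref{abcd}, with $\bar v_0\in L^1$ and
$$\sup_t\|v\|+\Big(\int_0^T\delta^2dt\Big)^{1/2}\le K.$$
Put $L=\|\bar v_0\|_1+K$. Then for all $t<T$,
\begin{equation}\label{star}
\|W(t)\|_*+\int_0^t\|W\|_4^2\,\delta\,ds\le C_KL,\qquad\|\bar v(t)\|^6\le C_KL^4\delta(t)^2,
\end{equation}
where $C_K$ is nondecreasing in $K$ and otherwise depends only on the coefficients.
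\end{pro}

\begin{proof}
In the equation for $p$, the terms $p^2$ and $pq$ can be put into a drift. The term $q^2$ is removed by a change of unknown. Set
$$z=p-\tfrac18q^2,\qquad w=1+\tfrac34p-\tfrac12q.$$
Since $p+Q(p,q)+\frac18q^2=wz+\frac18(w-1)q^2$, equations \eqref{pq} and \eqref{q2} show that $z$ solves the equation of Lemma \ref{dual} with
$$F_0=-\tfrac18H-\tfrac18\big((w-1)q^2\big)_x,\qquad F_1=R^+-\tfrac14qG^-_x,\qquad F_2=G^+.$$
We have $\|w_x\|\lesssim\delta\lesssim K$. Let $V(t)=\int_0^t\|W\|_4^2\,\delta\,ds$, a finite $C^1$ function. By \eqref{GR} and \eqref{H}, on $\R\times(0,t)$,
\begin{gather*}
\|F_0\|_{L^1}\lesssim V+(1+K)K^2,\qquad\|F_2\|_{L^2}\lesssim K,\\
\|F_1\|_{L^{4/3}}\lesssim\Big(\int_0^t(\|W\|_4^2\delta)^{2/3}(\delta^2)^{1/3}\Big)^{3/4}+K^2\lesssim V^{1/2}K^{1/2}+K^2.
\end{gather*}
Also $\|q^2\|_*\le\|q\|^2\lesssim K^2$ and $\|p(0)\|_1\lesssim\|\bar v_0\|_1$. Lemma \ref{dual}, and the symmetric argument for $q$, give
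$$\|W(t)\|_*\le C_K(L+V(t)).$$
By Lemma \ref{interp},
$$V'=\|W\|_4^2\,\delta\lesssim\|W\|_*\,\delta^2\le C_K(L+V)\,\delta^2.$$
This inequality is linear in $V$, and $\delta^2$ is integrable. Gronwall's lemma gives the first part of \eqref{star}, and Lemma \ref{interp} gives the second.
\end{proof}

\subsection{Application to the decay rate}

\begin{thm}\label{main}
Consider any system in the range \eqref{range}. If $v_0\in X\cap L^1$ and $\|v_0\|_X\le\ep_0$, then the solution is global and
\begin{equation}\label{decay}
\|v(t)\|_{X_k}\le C\big(\|v_0\|_{L^1}+\|v_0\|_X\big)(1+t)^{-1/4}\qquad(t\ge0).
\end{equation}
The constants $\ep_0$ and $C$ depend only on $a,b,c,d,\nu$.
\end{thm}

\begin{proof}
Let $L=\|\bar v_0\|_1+\|v_0\|_X$. By Proposition \ref{energy}, Proposition \ref{nash} applies with $K\lesssim\|v_0\|_X\le\ep_0$. By \eqref{star} and \eqref{extra},
$$\cE^3\lesssim\|\bar v\|^6+\|v^\sharp\|_{X_k}^6\lesssim L^4\cD.$$
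So \eqref{EI} gives $\cE(t)+\beta L^{-4}\int_s^t\cE^3\le\cE(s)$, and therefore
$$\cE(t)\le\big(\cE(0)^{-2}+2\beta L^{-4}t\big)^{-1/2}\lesssim L^2(1+t)^{-1/2}.\qedhere$$
\end{proof}

\begin{rmk}\rm
Only $\bar v_0\in L^1$ was used. This also follows from the $L^1$ hypothesis of \cite{CG}, whose change of unknown is a smooth nonvanishing multiplier. Theorem \ref{main} applies to $\lambda^{-1}\varphi(\cdot/\lambda)$ for every Schwartz profile $\varphi$ once $\lambda$ is large.
\end{rmk}

For systems of type I, the rate holds on the whole basin of attraction of zero.

\begin{cor}\label{basin}
Let the system be of type I, and let $v$ be the maximal solution with data $v_0\in X\cap L^1$ of any size. The following are equivalent:
\begin{itemize}
\item[(i)] $\|v(t_0)\|_X\le\ep_0$ for some $t_0$;
\item[(ii)] $v$ is global, bounded in $L^2$, and $\int_0^\infty\|v_x\|^2_{X_{k-1}}dt<\infty$;
\item[(iii)] $v$ is global and $\|v(t)\|_X=O(t^{-1/4})$.
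\end{itemize}
\end{cor}

\begin{proof}
If (i) holds, Proposition \ref{energy} applied from time $t_0$ gives (ii). If (ii) holds, Proposition \ref{nash} applies on $[0,\infty)$. Then $\|\bar v\|^6+\|v^\sharp\|_X^2$ is integrable in time, which gives (i). When both hold, the proof of Theorem \ref{main} applies for $t\ge t_0$ and gives (iii). Clearly (iii) implies (i).
\end{proof}

\section{The asymptotic profile}\label{sec5}

Let $\Gamma_t(x)=(4\pi\mu t)^{-1/2}e^{-x^2/(4\mu t)}$. The Burgers equation
\begin{equation}\label{burg}
\theta_t+\tfrac34(\theta^2)_x=\mu\theta_{xx}
\end{equation}
has the self-similar solution of mass $M$
$$\theta_M(x,t)=\frac{4\mu}3\,\frac{\gamma\,\Gamma_t(x)}{1-\gamma\int_{-\infty}^x\Gamma_t},\qquad\gamma=1-e^{-3M/(4\mu)}.$$

\begin{thm}\label{profile}
Let $v$ be as in Theorem \ref{main}, or satisfy the conditions of Corollary \ref{basin}. Put $M_\pm=\frac12\int(\eta_0\pm u_0)$ and
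$$v^\infty(x,t)=\theta_{M_+}(x-t,t)\binom11+\theta_{M_-}(-x-t,t)\binom1{-1}.$$
Then $t^{1/4}\|v(t)-v^\infty(t)\|_{X_k}\to0$ as $t\to\infty$. In particular,
$$\lim_{t\to\infty}t^{1/2}\|v(t)\|^2=2\ell,\qquad\ell=\|\theta_{M_+}(\cdot,1)\|^2+\|\theta_{M_-}(\cdot,1)\|^2,$$
and $\ell>0$ unless $\int\eta_0=\int u_0=0$.
\end{thm}

We need a uniqueness statement for \eqref{burg}.

\begin{lem}\label{uniq}
If $\theta$ solves \eqref{burg} weakly, its initial value is the point mass $M$ at $0$, and $\|\theta(t)\|\le Ct^{-1/4}$, then $\theta=\theta_M$.
\end{lem}

\begin{proof}
By Duhamel's formula, $\theta=\Theta_x$ with
$$\Theta(t)=M\int_{-\infty}^x\Gamma_t-\frac34\int_0^t\Gamma_{t-s}*\theta^2(s)\,ds.$$
The last term is $O(1)$ in $L^\infty$ and $O(t^{1/2})$ in $L^1$. For $t>0$, $\Theta$ is smooth by parabolic regularity and solves $\Theta_t+\frac34\Theta_x^2=\mu\Theta_{xx}$. So $e^{-3\Theta/(4\mu)}$ is a bounded solution of the heat equation with initial value $1-\gamma\mathbf 1_{x>0}$. This determines $\theta$.
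\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
Constants may now depend on $v$. By Section \ref{sec4}, \eqref{GR} and \eqref{H},
$$\|W(t)\|\lesssim t^{-1/4},\qquad\int_t^\infty\delta^2\lesssim t^{-1/2},\qquad\|W(t)\|_*\lesssim1,$$
and $G\in L^2$, $R\in L^{4/3}$, $H\in L^1$ on $\R\times\R_+$.

\emph{Step 1: the two waves separate.} Let $\lambda=\lambda_n\to\infty$ and $y_n\in\R$, and put
$$(p_n,q_n)(x,t)=\lambda\,(p,q)\big(\lambda(x+y_n)+\lambda^2t,\ \lambda^2t\big).$$
Then $\|(p_n,q_n)(t)\|\lesssim t^{-1/4}$ and $\int_t^\infty\|\partial_xp_n\|^2\lesssim t^{-1/2}$. For $\psi\in C_c^\infty(\R\times(0,\infty))$, test \eqref{q2} against $\psi((x-t)/\lambda-y_n,\,t/\lambda^2)$. This gives
$$2\iint q_n^2\psi_x=\frac1\lambda\iint q_n^2(\psi_t+\mu\psi_{xx})+O(\lambda^{-1/2})+O\Big(\iint_{t\ge\tau\lambda^2}|H|\Big)\longrightarrow0,$$
where $\tau>0$ depends on $\psi$. The difference between $\psi$ and any of its translates in $x$ is the $x$-derivative of a test function. Averaging over $j$ translates with disjoint supports gives $\limsup|\iint q_n^2\psi|\lesssim1/j$. Hence $q_n\to0$ in $L^2_{\rm loc}(\R\times[0,\infty))$.

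\emph{Step 2: local convergence.} By \eqref{pq},
$$\partial_tp_n+Q(p_n,q_n)_x=\mu\partial_x^2p_n+\partial_x^2G_n+\partial_xR_n,$$
with $\|G_n\|_{L^2}\lesssim\lambda^{-1/2}$ and $\|R_n\|_{L^{4/3}}\lesssim\lambda^{-1/4}$. So $\partial_tp_n$ is bounded in $L^{4/3}(0,T;H^{-2})$ for each $T$. By the Aubin--Lions and Ascoli theorems, a subsequence of $p_n$ converges in $L^2_{\rm loc}(\R\times[0,\infty))$, and in the sense of distributions at each $t\ge0$. By Step 1 the limit solves \eqref{burg}.

We may assume that $y_n\to y$ or that $|y_n|\to\infty$. Since $p(0)\in L^1$ has integral $M_+$, the initial value of the limit is the point mass $M_+$ at $-y$ in the first case, and $0$ in the second. By Lemma \ref{uniq}, the limit is $\theta_{M_+}(\cdot+y,\cdot)$ or $0$.

Set $p^\lambda(x,t)=\lambda p(\lambda x+\lambda^2t,\lambda^2t)$ and $g^\lambda=p^\lambda-\theta_{M_+}$. Since the sequences $\lambda_n$ and $y_n$ were arbitrary, we have proved that
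\begin{equation}\label{unif}
\|\rho*g^\lambda(t)\|_\infty\to0\quad\text{as }\lambda\to\infty,\qquad\text{for all }t>0,\ \rho\in C_c^\infty(\R).
\end{equation}

\emph{Step 3: convergence in the mean.} The bound on $\|p\|_*$ rescales to
$$|\la g^\lambda(t),\phi\ra|\lesssim\|\phi\|_\infty+\lambda^{-1/2}\|\phi_x\|.$$
Take $\phi=\rho*\rho*g^\lambda(t)$, where $\rho$ is an even mollifier of width $\ep$. By \eqref{unif}, $\|\rho*g^\lambda(t)\|\to0$. Since $\|g^\lambda-\rho*g^\lambda\|\lesssim\ep\|g_x^\lambda\|$ and $\ep$ is arbitrary, dominated convergence gives $\int_{1/2}^1\|g^\lambda\|^2dt\to0$. By symmetry, the same holds for $q^\lambda(x,t)=\lambda q(-\lambda x-\lambda^2t,\lambda^2t)$ and $\theta_{M_-}$.

\emph{Step 4: convergence at each time.} For $\frac12\le t\le1$ and large $\lambda$,
\begin{equation}\label{split}
\lambda\cE(\lambda^2t)=\|p^\lambda(t)\|^2+\|q^\lambda(t)\|^2+N\lambda\cE_1(\lambda^2t)+O(\lambda^{-1/2}).
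\end{equation}
By Step 3 and \eqref{extra}, this converges to $\ell t^{-1/2}$ in $L^1(\frac12,1)$. As $\cE$ is nonincreasing, $\limsup\lambda\cE(\lambda^2)\le\ell$. On the other hand, $p^\lambda(1)$ and $q^\lambda(1)$ converge weakly in $L^2$ to $\theta_{M_+}(\cdot,1)$ and $\theta_{M_-}(\cdot,1)$. By \eqref{split} at $t=1$, the convergence is therefore strong, and $\lambda\cE_1(\lambda^2)\to0$.

Thus $\|W-v^\infty\|$ and $\|v_x\|_{X_{k-1}}$ are $o(t^{-1/4})$. Since $\|v-W\|\lesssim\|v_x\|_{X_{k-1}}$ and $\|v^\infty_x\|_{X_{k-1}}=O(t^{-3/4})$, the theorem follows.
\end{proof}

\section{Large data}\label{sec6}

\subsection{The classical Boussinesq system}
Here $X=L^2\times H^1$ and $Y=H^1\times H^1$. We use the entropy of Schonbek \cite{Sch}, which is also the basis of \cite{AAG}.

\begin{thm}\label{classical}
Let $a=b=c=0$, $d=\frac13$ and $\nu=1$. For every $v_0\in X\cap L^1$ with $1+\eta_0\ge0$, the solution is global, $\|v(t)\|_X=O(t^{-1/4})$, and the conclusion of Theorem \ref{profile} holds.
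\end{thm}

\begin{proof}
The depth $h=1+\eta$ solves $h_t+(hu)_x=h_{xx}$. Its negative part satisfies $\frac d{dt}\|h_-\|^2\le\|u\|_\infty^2\|h_-\|^2$, so $h\ge0$. For $\ep\ge0$ let $S_\ep=(h+\ep)\log\frac{h+\ep}{1+\ep}-\eta$, so that $0\le S_\ep\le\eta^2$. For $\ep>0$,
$$\frac d{dt}\int\Big(S_\ep+\frac{u^2+du_x^2}2\Big)+\|u_x\|^2+\int\frac{h_x^2}{h+\ep}=-\ep\int\frac{uh_x}{h+\ep}.$$
The right-hand side is at most $\frac12\int h_x^2/(h+\ep)+\frac\ep2\|u\|^2$. Integrating in time and letting $\ep\to0$, we find on the interval of existence
\begin{equation}\label{ent}
\int S_0+\|u\|_{H^1}^2+\int_0^t\Big(\|u_x\|^2+\int_{h>0}\frac{h_x^2}h\Big)ds\lesssim\|v_0\|_X^2.
\end{equation}
Let $g=(\eta-1)_+$. Since $S_0\gtrsim\eta$ for $\eta\ge1$, both $\|g\|_1$ and the measure of $\{g>0\}$ are bounded uniformly in time. Hence
$$\|g\|+\|g\|_4^2\lesssim\big(|\{g>0\}|+\|g\|_1\big)\|g_x\|\le C(v_0)\|g_x\|,$$
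where we used $\|g\|_4^2\le\|g\|_1^{1/2}\|g\|_\infty^{3/2}$ and $\|g\|_\infty^{3/2}\lesssim\|g\|_1^{1/2}\|g_x\|$. Therefore
$$\frac12\frac d{dt}\|g\|^2+\|g_x\|^2=-\int u_x\big(\tfrac12g^2+2g\big)\le\frac12\|g_x\|^2+C(v_0)\|u_x\|^2.$$
By \eqref{ent}, $\|g\|^2+\int_0^t\|g_x\|^2$ is bounded. Now $\eta^2\lesssim S_0+g^2$, and $\eta_x^2\le2h_x^2/h+g_x^2$ where $h>0$, while $\eta_x=0$ almost everywhere on $\{h=0\}$. So $\|v\|_X^2+\int_0^t\|v_x\|^2$ is bounded. The solution is therefore global and satisfies condition (ii) of Corollary \ref{basin}.
\end{proof}

\subsection{Stationary solutions}

\begin{thm}\label{steady}
Let $a<0$ if $\nu=1$, and $a<-\frac14$ if $\nu=0$. There is $c_0>0$ such that for $-c_0<c\le0$, and for all $b$ and $d$, system \eqref{abcd} has a nonzero time-independent solution in $H^\infty\cap L^1$.
\end{thm}

Taking $d=\frac16$, $|c|<\frac16$ and $b=\frac16-a-c$ gives systems covered by Theorem \ref{old}. So the smallness in $X$ cannot be removed from Theorem \ref{old} or from Theorem \ref{main}.

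\begin{proof}
It suffices to solve
\begin{equation}\label{stat}
\sC\eta=u'-\tfrac12u^2,\qquad\sA u+\eta u=\nu\eta'.
\end{equation}

\emph{The case $c=0$.} With $\alpha=\nu-a>0$, eliminating $\eta$ gives
\begin{equation}\label{ode}
\alpha u''=(1+\nu)uu'+u-\tfrac12u^3.
\end{equation}
Where $u>0$, put $y=\frac12u^2$ and $d\tau=u\,dx$. Then $u'=y_\tau$, and \eqref{ode} becomes the linear equation
$$\alpha y_{\tau\tau}=(1+\nu)y_\tau+1-y.$$
Our hypothesis says exactly that $4\alpha>(1+\nu)^2$. So the characteristic roots are $\sigma\pm i\omega$ with $\sigma,\omega>0$. The solution with $y(0)=y_\tau(0)=0$ is
$$y=1-e^{\sigma\tau}\Big(\cos\omega\tau-\frac\sigma\omega\sin\omega\tau\Big),\qquad y_\tau=\frac{e^{\sigma\tau}\sin\omega\tau}{\alpha\omega}.$$
It increases on $(0,\pi/\omega)$ and then decreases to $y(2\pi/\omega)<0$. So its first positive zero $\tau_*$ is simple.

Define $x=-\int_\tau^{\tau_*}(2y)^{-1/2}$ and $u=\sqrt{2y}$. Since $y\sim\tau^2/(2\alpha)$ at $0$, we have $x=\sqrt\alpha\log\tau+O(1)$. Thus $u$ solves \eqref{ode} on $(-\infty,0]$, decays exponentially at $-\infty$ with its derivatives, and satisfies $u(0)=0$, $u'(0)=y_\tau(\tau_*)<0$. Equation \eqref{ode} is invariant under $u(x)\mapsto-u(-x)$. So the odd extension $u_*$ is a smooth, exponentially decaying solution on $\R$.

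\emph{The case $c<0$.} Let $\mathsf L_c=\sA-\nu\sC^{-1}\partial_x^2$, whose symbol is at least $1+|a|\xi^2$. System \eqref{stat} is equivalent to
\begin{equation}\label{fix}
u+\mathsf L_c^{-1}\Big(u\,\sC^{-1}\big(u'-\tfrac12u^2\big)+\nu\,\sC^{-1}(uu')\Big)=0,
\end{equation}
which we consider on the odd functions of $H^{3/2}$. The operators $\sC^{-1}:H^{1/2}\to L^2$ and $\mathsf L_c^{-1}:L^2\to H^{3/2}$ depend continuously in norm on $c\le0$. At $c=0$ and $u=u_*$, the derivative in $u$ is the identity plus a compact operator. Its kernel consists of the odd $H^2$ solutions of the linearization of \eqref{ode}.

The Wronskian $\mathcal W$ of such a solution with $u_*'$ solves $\alpha\mathcal W'=(1+\nu)u_*\mathcal W$ and tends to $0$ at infinity. As $u_*\in L^1$, it vanishes. Since $u_*'$ is even, the kernel is trivial. The implicit function theorem gives a nonzero solution of \eqref{fix} for small $|c|$, and it lies in $H^\infty$ by bootstrapping. The argument of $\mathsf L_c^{-1}$ in \eqref{fix} is in $L^1$, and $\mathsf L_c^{-1}$ and $\partial_x\mathsf L_c^{-1}$ have integrable kernels. Hence $u$, $u'$ and $\eta$ are in $L^1$.
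\end{proof}

\subsection{Other cases}\label{other}
Two questions are not settled here. The first is partial dissipation under (C2). The frequencies $\pm a^{-1/2}$ of $\eta$ are then undamped, and Proposition \ref{energy} is not available.

The second is to decide exactly which large data decay. For $c=0$, the solutions of Theorem \ref{steady} have $\eta=-1-e^{\sigma\pi/\omega}$ at the maximum of $u$, so their depth changes sign. They do not exclude decay for all data with $1+\eta_0>0$. Nor do they apply to systems with $a=0$, such as BBM--BBM, for which the computations of \cite{CG} suggest that smallness may be unnecessary. For systems of type I, Corollary \ref{basin} reduces these questions to the a priori bounds in its condition (ii).

\end{document}
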